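\documentclass{article}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\cX{\mathcal{X}}
\newcommand\cT{\mathcal{T}}
\newcommand\nnz{\mathtt{nnz}}
\newcommand\cost{\operatorname{cost}}

\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem{thm}{Theorem}

\title{A Short Proof of Almost Linear Sketching\\ for $\ell_1$ and Logistic Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Munteanu, Omlor and Woodruff (ICLR 2023) gave constant-factor oblivious sketches with $\tilde O(d^{1+c})$ rows for $\ell_1$ regression and $\tilde O(\mu d^{1+c})$ rows for logistic regression, as well as $(1+\eps)$ versions in input sparsity time. We derive all four results from one sketch, one contraction bound and one dilation bound. The proof needs no weight classes, random shift, Ky-Fan norm or splitting of the logistic loss. Their $\ell_1$ theorem is recovered in full. Their logistic theorem is recovered with two exceptions, both for polynomially large $\mu$: the factor $1+1/c$ becomes $2+1/c$, and in the $(1+\eps)$ version some failure probabilities above $2/5$ are excluded. We show that the factor $1+1/c$ is false in general for nonnegative sketching matrices, which include theirs.
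\end{abstract}

\section{Introduction}

Suppose that the matrix $X\in\R^{n\times d}$ of a regression problem, with $n\gg d$, is spread over several servers or arrives as a turnstile stream of additive updates. An \emph{oblivious sketch} is a random matrix $S\in\R^{r\times n}$ drawn without looking at $X$. By linearity $SX$ can be maintained in either setting, and the number $r$ of rows determines the memory or communication needed.

In the \emph{sketch \& solve} approach one minimizes a weighted loss on $SX$ in place of the loss on $X$. Two properties justify this. The \emph{contraction bound} says that every solution keeps at least a $1-\eps$ fraction of its cost. The \emph{dilation bound} says that the cost of one optimal solution grows by a factor of at most $\alpha$. The minimizer on the sketch is then an $\alpha/(1-\eps)$-approximation.

\citet{MOW23} obtained constant $\alpha$ with $r$ almost linear in $d$ for $\ell_1$ and logistic regression. Their analysis tracks four thresholds per level across the weight classes of a vector, splits the logistic loss into two parts, and handles the two problems in separate passes. This paper gives a much shorter argument.

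\subsection{Our Contributions}

\begin{enumerate}
\item We prove one tradeoff between size and dilation (Lemmas \ref{lem:con} and \ref{lem:dil}) that covers both losses. The constant-factor and $(1+\eps)$ results are two choices of its parameters.
\item We deduce Theorem 1 of \citet{MOW23} in full, and their Theorem 2 up to the two exceptions stated after our Theorem \ref{thm:log}. Our logarithmic factors are smaller, and our constant-factor results hold with any constant failure probability. We do not treat their extension to variance regularization.
\item We show that the first exception is unavoidable for sketches of their type. No nonnegative sketching matrix of the stated size attains the factor $1+1/c$ with probability $2/3$ over the whole stated range (Theorem \ref{thm:lb}). The upper bounds do not depend on this result.
\end{enumerate}

\subsection{Related Work}

\noindent\textbf{Subsampling and hashing.}
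Hashing subsamples taken at geometrically decreasing rates goes back to \citet{IW05}. It was used for embeddings by \citet{VZ12} and for robust regression by \citet{CW15}. These embedding results, and those of \citet{LWY21}, bound the dilation by arguing that large coordinates are not sampled and small ones contribute little. We keep this plan. \citet{LWY21} reach $1+\eps$ by randomly shifting the rates, as do \citet{MOW23}.

\medskip\noindent\textbf{$\ell_1$ regression.}
We take the separation of heavy and light rows by leverage scores from \citet{CW13} and \citet{MM13}. \citet{WW22} use negative association to simplify an $\ell_1$ contraction bound, and construct embeddings with two nonzeros per column. They also observe that additional rows of a Cauchy sketch gain a logarithmic factor in the contraction bound. Our averaging over levels is an analogue of this effect. \citet{TW26} derive constant-factor $\ell_p$ regression from abstract injectivity and isotropy conditions on the sketch.

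\medskip\noindent\textbf{Logistic regression.}
The parameter $\mu$ is due to \citet{MSSW18}. \citet{MOW21} gave the first oblivious sketch, and we follow them in summing rows without random signs. From \citet{MOW23}, the closest work, we borrow two ideas: repeating rows removes heavy hitters, and comparing the optimum with $\beta=0$ controls the sum of the small coordinates. \citet{MO24} reach $1+\eps$ in polynomial space by extracting a sample from a sketch. That step is nonlinear, so their result does not imply the theorems considered here.

\subsection{Our Techniques}

The earlier proofs space the levels far apart and make one level responsible for each coordinate. We halve the rate from level to level and let $K$ consecutive levels each account for a $1/K$ share of a coordinate. The coordinate is noticeable on only about $\log_2(\mu d\ln^3n)$ further levels, so the dilation is about
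\[
1+\frac{\log_2(\mu d\ln^3 n)}{K},
\]
at the price of a factor $2^K$ in the size. This count holds for every magnitude, which makes a random shift unnecessary.

Each bucket is analyzed directly in terms of the loss. For contraction, a deterministic inequality replaces the search for isolated representatives of weight classes. For dilation, the tangent of the logistic loss at $0$ dominates the small coordinates by centered variables, so that a second moment suffices.

\section{Preliminaries and Main Results}\label{sec:prelim}

For $\ell_1$ regression let $\varphi(x)=|x|$, let $\cX$ be the column span of $[X,Y]$, and let $z^*=X\beta^*-Y$ be an optimal residual. For logistic regression, with the labels folded into $X$, let $\varphi(x)=\ell(x)=\ln(1+e^x)$, let $\cX$ be the column span of $X$, and let $z^*=X\beta^*$ be optimal. In both cases $\dim\cX\le d+1$. Given $S$ and positive row weights $w$, the original and the sketched loss are
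\[
F(z)=\sum_{i=1}^n\varphi(z_i),\qquad G(z)=\sum_j w_j\,\varphi((Sz)_j).
\]
We write $z^+$ and $z^-$ for the positive and negative parts of $z$.

\begin{mydef}
$X$ is \emph{$\mu$-complex}, for $\mu\ge1$, if $\|z^-\|_p^p\le\mu\|z^+\|_p^p$ for all $z$ in its column span and $p\in\{1,2\}$.
\end{mydef}

Our upper bounds use only $p=1$. For $\ell_1$ regression nothing is assumed about $X$, and we put $\mu=1$.

\begin{mydef}
$(S,w)$ is an \emph{$(\alpha,\eps)$-sketch} if $G(z)\ge(1-\eps)F(z)$ for all $z\in\cX$ and $G(z^*)\le\alpha F(z^*)$.
\end{mydef}

Such a pair gives a weak weighted $(\R^d,\alpha,\eps)$-sketch in the terminology of \citet{MOW23}. As in their Assumption A.1, we take $0<\eps\le1/4$. Further let $0<\delta<1$ and $a>1$, let $c\in(0,1]$ be a constant, and put
\[
\Lambda=\frac{d\ln^4n}{\eps^6\delta}.
\]
By $\nnz$ we denote the number of nonzero input entries, or of updates in a stream.

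\begin{thm}\label{thm:l1}
There is an oblivious distribution over pairs $(S,w)$ with at most $r$ rows that, for every $X$ and $Y$, yields an $(\alpha,\eps)$-sketch for $\ell_1$ regression with failure probability at most $P$. The sketch is computed in time $T$ in one pass over a turnstile stream. The parameters can be chosen in either of the following ways.
\begin{enumerate}
\item For constant $\eps,\delta$: $r=O(d^{1+c}\ln^{2+3c}n)$, $T=O(d\ln(n)\,\nnz)$, $\alpha=1+\frac1c$ and $P=\delta$.
\item $r=O(1)+\eps^{-3}d\ln^2(n)\,\Lambda^{1+1/\eps}$, $T=O(\nnz)$, $\alpha=1+a\eps$ and $P=\delta+\frac1a$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:log}
Let $\mu=O((d\ln^3n)^c)$. The same statement holds for logistic regression on $\mu$-complex matrices, with the following parameters.
\begin{enumerate}
\item For constant $\eps,\delta$: $r=O(\mu d^{1+c}\ln^{2+3c}n)$, $T=O(\mu d\ln(n)\,\nnz)$ and $P=\delta$. Here $\alpha=1+\frac1c$ if $\mu=O((d\ln^3n)^\eps)$, in particular if $c\le\eps$, and $\alpha=2+\frac1c$ otherwise.
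\item For $a\ge\frac52c$: $r=O(1)+\eps^{-3}\mu d\ln^2(n)\,\Lambda^{1+1/\eps}$, $T=O(\nnz)$, $\alpha=1+a\eps$ and $P=\delta+\frac1a$.
\end{enumerate}
\end{thm}

All four bounds on $r$ and $T$ are within those of \citet{MOW23}. Theorem \ref{thm:log} falls short of their printed statement in two places.

First, they state $\alpha=1+1/c$ in item 1 for the whole range of $\mu$. Their proof ends with Markov's inequality and concludes with the factor $a(1+1/c)$ for an integer $a\ge2$, which exceeds $2+1/c$. Our proof gives $1+1/c$ for every $\mu$ if $\mu d^{1+c}$ is replaced by $(\mu d)^{1+c}$. Without that replacement the printed constant fails for their $\{0,1\}$-matrices, by the next theorem.

\begin{thm}\label{thm:lb}
Let $c=2/3$. There are arbitrarily large $d$, with $\mu=d^c$ and $n=d^{O(1)}$, for which no oblivious distribution over nonnegative matrices with $O(\mu d^{1+c}\ln^{2+4c}n)$ rows yields a $(1+\frac1c,\frac18)$-sketch with probability $2/3$ for every $\mu$-complex $X$.
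\end{thm}

Second, their item 2 does not require $a\ge\frac52c$. This condition is automatic if $c\le2/5$ or $P\le2/5$. In the remaining cases we apply item 2 to $2\eps/5$ and $5a/2$. This gives their $\alpha$ and $P$ and the size $(\mu d\ln(n)/\eps)^{O(1/\eps)}$ of their abstract, but with the exponent $1+5/(2\eps)$ in place of $1+1/\eps$.

\medskip\noindent\textbf{Technical description of the sketch.}
Put $\kappa=4\mu$. The parameters are positive integers $K$, $M$, $R$ and $1/\eta\ge16$, where $K$ divides $M$ and $M$ divides $R$. There are $H=K+\lceil\log_2(\kappa n/\eta)\rceil$ levels. Level $h\in[H]$ has $N_h$ buckets of rate $q_h$ and weight $w_h$, given by
\begin{equation}\label{eq:par}
q_h=\frac{\eta}{2^hR},\qquad
w_h=\begin{cases}1&h\le K,\\ 2^{h-K}R/M&h>K,\end{cases}\qquad
N_hq_hw_h=\frac1K .
\end{equation}
The $N_h$ are integers, and
\begin{equation}\label{eq:rows}
\textstyle\sum_h N_h\le 2^K(2R+HM)/\eta .
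\end{equation}

Every index $i\in[n]$ throws two balls, and all throws are independent. The first ball goes to the levels $h\le K$ and the second to the levels $h>K$. A given bucket at level $h$ is hit with probability $q_h$. These probabilities sum to $1$ for the first ball. For the second they sum to at most $1$, and the ball is discarded with the remaining probability. Thus a fixed bucket $B\subseteq[n]$ at level $h$ contains each index independently with probability $q_h$.

Each nonempty bucket gives a row of $S$, namely its indicator vector, with the weight $w_B=w_h$ of its level. Empty buckets are dropped. For $\ell_1$ regression only, we also multiply the columns of $S$ by independent uniform signs $\sigma_i$. Every column has at most two nonzeros. For item 1 of the theorems, the sketch is applied to $M$ stacked copies of the input.

\section{High level description of the analysis}\label{sec:high}

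For a vector $z$ we use the notation
\[
f_i=\varphi(z_i),\qquad v_i=\varphi(0)+|z_i|,\qquad F=\sum_i f_i,\qquad V=\sum_i v_i .
\]
Here $f_i$ is the loss of coordinate $i$, and $v_i$ bounds how much it can disturb another coordinate. Let $\cost(B)$ be the loss of the row that belongs to $B$, with $\cost(\emptyset)=0$, so that $G(z)=\sum_Bw_B\cost(B)$. The \emph{noise} at $i\in B$ is $e_{i,B}=\sum_{j\in B\setminus\{i\}}v_j$.

\begin{lem}\label{lem:basic}
For $z\in\cX$ we have $f_i\le v_i$ and $V\le\kappa F$. In every bucket $B$, at most one index satisfies $f_i>e_{i,B}$, and
\begin{equation}\label{eq:bucket}
\cost(B)\ge\sum_{i\in B}(f_i-e_{i,B})^+ .
\end{equation}
\end{lem}

\noindent\textbf{Contraction bounds.}
The expected noise at level $h$ is at most $q_hV$. We charge coordinate $i$ to the first $K$ levels at which this is below $\eta f_i$. By \eqref{eq:par} and \eqref{eq:bucket}, each of them recovers nearly $f_i/K$ in expectation. Let $u_i$ be the supremum of $v_i/V$ over $z\in\cX$ with $V>0$. Call $i$ \emph{heavy} if $u_i>1/M$ and \emph{light} otherwise. The light contributions are concentrated enough for a net argument, and the heavy ones need one application of Markov's inequality.

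\begin{lem}\label{lem:con}
Let $\nu\ge\max\{n,\kappa,1/\eta,1/\delta,2^K,R\}$ and $M\ge90\kappa d\ln(\nu)/\eta^2$. Suppose that no index is heavy or that $R\ge9\kappa d^2M/\delta$. Then with probability at least $1-\delta$ we have $G(z)\ge(1-7\eta)F(z)$ for all $z\in\cX$.
\end{lem}

\noindent\textbf{Dilation bounds.}
At a given level, coordinates far below $q_hF$ cancel, and coordinates far above $F/w_h$ are unlikely to be sampled. Every level between these two regimes costs $f_i/K$ in expectation, and it remains to count them.

\begin{lem}\label{lem:dil}
Fix $z\in\R^n$. For the logistic loss suppose that $F(z)\le F(0)$. Then with probability at least $1-1/a$,
\[
G(z)\le\Big(1+\frac{\log_2\Gamma+24a}{K}\Big)F(z),\qquad\text{where }\Gamma=MH^2/\eta .
\]
\end{lem}

The lemmas are proved in Appendices \ref{app:prelim}--\ref{app:dil}. Appendix \ref{app:thm} chooses the parameters, and Appendix \ref{app:lb} proves Theorem \ref{thm:lb}.

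\section{Conclusion}

Sharing each coordinate among $K$ levels reduces almost linear sketching of both losses to a single-bucket inequality, a Chernoff bound and a second moment estimate. Two questions remain open here: whether Theorem \ref{thm:lb} extends to matrices with entries of both signs, and whether the condition $a\ge\frac52c$ can be removed without changing the exponent.

\appendix

\section{Tools and omitted details from Section \ref{sec:high}}\label{app:prelim}

We use three standard facts. The first is the Chernoff bound for balls and bins. It holds because the occupancy indicators are negatively associated, and nondecreasing functions of disjoint sets of them inherit this property.

\begin{pro}[\citealp{DR98}]\label{pro:chernoff}
Throw balls independently into bins, each ball with its own distribution. For each bin $B$, let $Z_B\in[0,\rho]$ be a nondecreasing function of the set of balls in $B$, and let $Z=\sum_BZ_B$. If $\E Z\le m$ and $0<\eta\le1$, then
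\[
\Pr\big(|Z-\E Z|>\eta m\big)\le2\exp\big(-\eta^2m/(3\rho)\big).
\]
The same bound holds for sums of independent variables in $[0,\rho]$.
\end{pro}

\begin{pro}[Auerbach's lemma, see \citealp{LT77}]\label{pro:auerbach}
Every finite-dimensional normed space has a basis of unit vectors in which all coefficients of any vector $z$ have absolute value at most $\|z\|$.
\end{pro}

\begin{pro}[Volume bound]\label{pro:net}
Every subset of the unit ball of a $k$-dimensional normed space contains a $\zeta$-net of itself with at most $(1+2/\zeta)^k$ points.
\end{pro}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Both losses are nonnegative and $1$-Lipschitz, so $f_i\le v_i$. For $\ell_1$ we have $V=F$. For the logistic loss, $\ell(x)\ge x^+$ gives $\|z^+\|_1\le F$ and hence $\|z^-\|_1\le\mu F$. Also $\ln2\le\ell(x)+x^-$ gives $n\ln2\le(1+\mu)F$. Thus $V\le2(1+\mu)F\le\kappa F$.

If $f_i>e_{i,B}$, then $f_i>v_j\ge f_j$ for all other $j\in B$, which can hold for at most one $i$. So the sum in \eqref{eq:bucket} has at most one nonzero term. Each term is at most $\cost(B)$, again because $\varphi$ is nonnegative and $1$-Lipschitz.
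\end{proof}

\section{Contraction bounds}\label{app:con}

We prove Lemma \ref{lem:con}. For $\ell_1$ regression we fix the signs and absorb them into $\cX$, which changes none of $f_i$, $v_i$ and $u_i$. We may assume $V>0$, since otherwise $F=0$.

\subsection{Heavy hitters}

Let $(y^{(k)})_k$ be an Auerbach basis of $(\cX,\|\cdot\|_1)$. Then $u_i\le1/n+\sum_k|y_i^{(k)}|$. Hence $\sum_iu_i\le d+2\le3d$, and at most $3dM$ indices are heavy. Let $B_i$ be the bucket of the first ball of $i$, and set
\[
U=\sum_{i\text{ heavy}}\ \sum_{j\in B_i\setminus\{i\}}u_j .
\]
Either no index is heavy and $U=0$, or $\E U\le9d^2Mq_1\le\eta\delta/(2\kappa)$. By Markov's inequality, $U\le\eta/\kappa$ with probability at least $1-\delta/2$. On this event every $z\in\cX$ satisfies
\begin{equation}\label{eq:heavy}
\sum_{i\text{ heavy}}e_{i,B_i}\le UV\le\eta F .
\end{equation}

\subsection{Contraction bounds for a single point}

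Fix $z\in\cX$. Let $J$ be the set of light indices with $f_i>\eta F/n$, and let $F_J=\sum_{i\in J}f_i$. The other light indices have total loss at most $\eta F$.

For $i\in J$ let $h_i\ge1$ be the first level with $q_{h_i}V<\eta f_i$. Since $f_i/V>\eta/(\kappa n)\ge2^{K-H}$, we have $h_i\le H-K$. Put $I_h=\{i\in J: h_i\le h<h_i+K\}$. Every $i\in J$ lies in exactly $K$ of these sets, so \eqref{eq:par} gives
\begin{equation}\label{eq:mass}
\sum_hN_hw_hq_h\sum_{i\in I_h}f_i=F_J .
\end{equation}
Moreover,
\begin{equation}\label{eq:window}
q_hV\le\eta f_i\quad\text{and}\quad w_hf_i\le V/M\qquad\text{for all }i\in I_h .
\end{equation}
The first inequality holds since $h\ge h_i$. For $h\le K$ the second holds since $i$ is light. For $h>K$ we have $1\le h-K<h_i$, so $f_i\le q_{h-K}V/\eta=V/(Mw_h)$.

For a bucket $B$ at level $h$ define
\[
A_B=\max_{i\in B\cap I_h}f_i,\qquad
C_B=\min\Big\{A_B,\sum_{i\in B\cap I_h}e_{i,B}\Big\},
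\]
where the empty maximum is $0$. Let $A=\sum_Bw_BA_B$ and $C=\sum_Bw_BC_B$. The term of \eqref{eq:bucket} for an index attaining the maximum is at least $A_B-C_B$. Adding the terms of the heavy indices yields
\begin{equation}\label{eq:split}
G(z)\ge A-C+\sum_{i\text{ heavy}}(f_i-e_{i,B_i}).
\end{equation}

Since at most one difference $f_i-e_{i,B}$ is positive,
\[
\sum_{i\in B\cap I_h}(f_i-e_{i,B})\le A_B\le\sum_{i\in B\cap I_h}f_i .
\]
By independence and \eqref{eq:window},
\[
\E\sum_{i\in B\cap I_h}e_{i,B}\le\sum_{i\in I_h}q_h^2V\le\eta q_h\sum_{i\in I_h}f_i .
\]
Summing over the buckets with \eqref{eq:mass} gives $(1-\eta)F_J\le\E A\le F$ and $\E C\le\eta F$.

Both $w_BA_B$ and $w_BC_B$ are nondecreasing in $B$, and by \eqref{eq:window} they lie in $[0,\kappa F/M]$. We apply Proposition \ref{pro:chernoff} to $A$ and to $C$ with $m=F$. Except with probability $4\exp(-\eta^2M/(3\kappa))\le4\nu^{-30d}$, we get $A-C\ge F_J-4\eta F$. Together with \eqref{eq:heavy} and \eqref{eq:split}, this implies
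\begin{equation}\label{eq:point}
G(z)\ge(1-6\eta)F(z).
\end{equation}

\subsection{Net argument}

One net covers all of $\cX$ once we normalize by $V$. For $s>0$ let $\psi(x,s)=s\varphi(x/s)$. Then
\[
|\psi(x,s)-\psi(x',s')|\le|x-x'|+\varphi(0)|s-s'| .
\]
This is clear for $\ell_1$. For the logistic loss, with $t=x/s$, the partial derivatives are $\ell'(t)\in[0,1]$ and $\ell(t)-t\ell'(t)$. The latter is nonnegative since $\ell(t)\ge t^+$, and it is at most $\ell(0)$ by convexity.

The point $\pi(z)=(z,n\varphi(0))/V$ lies on the $\ell_1$ unit sphere of $\cX\times\R$. Since $\varphi(x)/V=\psi(x/V,1/V)$, the ratio $F/V$ and every ratio $\cost(B)/V$ are $1$-Lipschitz functions of $\pi(z)$. The total weight of the buckets is $\sum_h1/(Kq_h)\le2^{H+1}R/\eta\le4\nu^6$. Therefore
\[
\Phi=\big(G-(1-6\eta)F\big)/V
\]
is a $5\nu^6$-Lipschitz function of $\pi(z)$, for every outcome of the throws.

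By Proposition \ref{pro:net} and $\nu\ge16$, the image of $\pi$ has a $1/(5\nu^8)$-net with at most $\nu^{9(d+2)}\le\nu^{27d}$ points. Inequality \eqref{eq:point} holds at all of them, except with probability $\delta/2+4\nu^{-3d}\le\delta$. In that case $\Phi\ge-\nu^{-2}\ge-\eta/\kappa$ everywhere, and so $G\ge(1-6\eta)F-\eta V/\kappa\ge(1-7\eta)F$. \qed

\section{Dilation bounds}\label{app:dil}

Let $z$ be as in Lemma \ref{lem:dil}. We first bound the cost of the small coordinates in one bucket.

\begin{lem}\label{lem:small}
Let $t>0$ and $\cT=\{i:f_i\le t\}$, and let $B$ contain each index independently with probability $q$. Then $\E\cost(B\cap\cT)\le t+2\sqrt{qtF}$.
\end{lem}

\begin{proof}
We may assume $\cT\ne\emptyset$. Note that $\sum_{i\in\cT}f_i^2\le tF$. For $\ell_1$, the sum $\sum_{i\in B\cap\cT}\sigma_iz_i$ has second moment at most $qtF$, and the claim follows.

Consider the logistic loss. If $t\le\ln2$, then $z_i\le0$ for all $i\in\cT$, so $\cost(B\cap\cT)\le t$ by monotonicity. Now let $t>\ln2$. The set $\cT$ consists of the smallest losses, so their average $\bar f$ satisfies $\bar f\le F/n\le\ln2$. The tangent at $0$ gives $f_i\ge\ln2+z_i/2$, and hence $z_i\le2(f_i-\bar f)$. Therefore
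\[
\cost(B\cap\cT)\le\ell(2W)\le t+2|W|,\qquad\text{where }W=\sum_{i\in B\cap\cT}(f_i-\bar f).
\]
The variable $W$ has mean $0$ and variance at most $q\sum_{i\in\cT}(f_i-\bar f)^2\le qtF$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dil}]
We may assume $F>0$. Put $b=8a$ and $t_h=q_hF/H^2$. A ball of index $i$ at level $h$ is \emph{small} if $f_i\le t_h$. Otherwise it is \emph{large} if $h>K$ and $w_hf_i>bF/K$, and \emph{medium} if not. By \eqref{eq:par}, index $i$ has a ball at level $h$ with probability $1/(Kw_h)$.

Both losses are subadditive, the logistic one because $1+e^{x+y}\le(1+e^x)(1+e^y)$. If no ball is large, it follows that $G(z)\le Z_0+Z_1$. Here $Z_0$ is the weighted cost of the buckets restricted to their small balls, and $Z_1$ is the sum of $w_hf_i$ over the medium balls.

\emph{Large balls.} The weights double from level to level for $h>K$. So the expected number of large balls is at most $\sum_i2f_i/(bF)=2/b$.

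\emph{Small balls.} By Lemma \ref{lem:small}, $\E Z_0\le\sum_hN_hw_h\cdot3q_hF/H=3F/K$. Thus $Z_0>bF/K$ with probability at most $3/b$.

\emph{Medium balls.} Let $h'$ and $h''$ be the first and last levels at which a ball of $i$ would be medium, if there are any. If $h''\le K$, there are at most $K$ such levels. Otherwise
\[
\frac{\eta F}{2^{h'}RH^2}<f_i\le\frac{bFM}{2^{h''-K}R},
\]
so $h''-h'<K+\log_2(b\Gamma)$. In both cases there are at most $K+\log_2\Gamma+b$ such levels. Each contributes $f_i/K$ in expectation, so
\[
\E Z_1\le\Big(1+\frac{\log_2\Gamma+b}{K}\Big)F .
\]

The balls contribute independently to $Z_1$. The second ball of $i$ has variance at most $\sum_hw_hf_i^2/K\le2bFf_i/K^2$, where the geometric sum runs over its medium levels. The first ball contributes the constant $f_i$ if $f_i>t_1$. Otherwise its variance is at most $t_1f_i\le Ff_i/K^2$. Hence $\operatorname{Var}Z_1\le3bF^2/K^2$. By Chebyshev's inequality, $Z_1>\E Z_1+bF/K$ with probability at most $3/b$.

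Altogether $G(z)\le(1+(\log_2\Gamma+3b)/K)F$, except with probability $8/b=1/a$.
\end{proof}

\section{Proof of Theorems \ref{thm:l1} and \ref{thm:log}}\label{app:thm}

Write $D=d\ln^3n$ and $\mu=O(D^\gamma)$. We take $\gamma=0$ for $\ell_1$ regression. For logistic regression we take $\gamma=c$, or $\gamma=\eps$ in the corresponding case of item 1. Lemma \ref{lem:dil} applies to $z^*$, since the logistic optimum satisfies $F(z^*)\le F(0)$.

We may assume that $n$ exceeds both a large constant and the claimed bound on $r$, since otherwise the identity matrix with unit weights will do. The parameters $\kappa,1/\eta,1/\delta,2^K,R$ chosen below are then at most $n$, and $H=O(\ln n)$. Set $\nu=n^2$ and let $M$ be the least multiple of $K$ allowed by Lemma \ref{lem:con}, so that $M=O(\mu d\ln(n)/\eta^2)$. At the end we multiply all weights by $(1-\eps)/(1-7\eta)$. This turns Lemma \ref{lem:con} into the required contraction bound.

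\medskip\noindent\textbf{Item 1.}
Take $1/\eta=\lceil14/\eps^2\rceil$, $K=\lceil c\log_2D\rceil$ and $R=M$. Apply the sketch to $M$ stacked copies of the input, which have $nM\le\nu$ rows, and divide the weights by $M$. Stacking multiplies $F$ and $V$ by $M$. It therefore preserves the assumptions on the input and makes every index light.

The resulting linear map has at most $2M$ nonzeros per column, which gives the bound on $T$. By \eqref{eq:rows} it has $O(D^c\mu d\ln^2n)$ rows, as claimed. We use Lemma \ref{lem:con} with $\delta/2$ and Lemma \ref{lem:dil} with $a=2/\delta$. Since $\Gamma=O(\mu D)=O(D^{1+\gamma})$, the dilation is at most
\[
\frac{1-\eps}{1-\eps^2/2}\Big(1+\frac{1+\gamma}{c}+O(1/K)\Big).
\]
Note that $K\to\infty$ as $n\to\infty$. For $\gamma=c$ and large $n$ the bound is below $2+1/c$. For $\gamma\le\eps$ and large $n$ it is below $1+1/c$, because $(1-\eps)(1+\eps)<1-\eps^2/2$. With $K=\lceil c\log_2(\mu D)\rceil$ instead, the same calculation gives $1+1/c$ for every $\mu$ with $O((\mu d)^{1+c}\ln^{2+3c}n)$ rows.

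\medskip\noindent\textbf{Item 2.}
Apply the sketch to the input itself, so that $T=O(\nnz)$. Take
\[
1/\eta=\lceil100/\eps\rceil,\qquad K=\lfloor(1/\eps-1-\gamma)\log_2\Lambda\rfloor,\qquad R=M\lceil9\kappa d^2/\delta\rceil .
\]
Since $\mu=O(\Lambda^\gamma)$, we have $2R+HM=O(M\Lambda^{2+\gamma})$ and $\Gamma=O(\Lambda^{1+\gamma})$. By \eqref{eq:rows} there are $O(\eps^{-3}\mu d\ln(n)\Lambda^{1+1/\eps})$ rows. For large $n$ this is within the claim, which has one more factor $\ln n$.

Both lemmas hold, except with probability $\delta+1/a$. As $(1+\gamma)\eps\le1/2$, the factor in Lemma \ref{lem:dil} is at most
\[
1+\frac{1+\gamma}{1/\eps-1-\gamma}+O(a/K)=\frac{1}{1-(1+\gamma)\eps}+O\Big(\frac{a\eps}{\log\Lambda}\Big).
\]
For large $n$ the last term is at most $0.1a\eps$. Moreover,
\[
\frac{1-\eps}{1-(1+\gamma)\eps}=1+\frac{\gamma\eps}{1-(1+\gamma)\eps}\le1+2\gamma\eps\le1+0.8a\eps ,
\]
because $a\ge\frac52\gamma$. After rescaling, the dilation is at most $(1+0.9a\eps)/(1-0.07\eps)\le1+a\eps$. \qed

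\section{Lower bound}\label{app:lb}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Let $g$ be a multiple of $3$, and let $o(1)$ refer to $g\to\infty$. Set $d=g^{36}$, $\mu=g^{24}$ and $n=g^{200}$. The sketch then has at most $g^{85}$ rows. We show that the contraction bound forces it to carry almost full mass at three disjoint scales, and that one optimal solution pays for all three.

\medskip\noindent\emph{The instances.}
Let $x(s,\lambda)=\mathbf 1_{I^+}-\mathbf 1_{I^-}-(\lambda s/n)\mathbf 1$, where $I^+$ and $I^-$ each consist of $s$ independent uniform indices. The matrix $X_1$ has $d/3$ columns $x(s,\mu/2)$ for each $s\in\{1,g^{28},g^{56}\}$. The matrix $X_2$ has one column $x=x(s_*,g)$, where $s_*=g^{56}$, and $d-1$ columns $x(1,0)$. All columns are independent. Each matrix uses at most $m=2g^{92}$ sampled indices, and these are distinct with probability $1-o(1)$.

When they are distinct, a nonzero vector in either column span has the form $z=y-\tau\mathbf 1$. Here $y$ has at most $m$ nonzeros, which come in opposite pairs, and $|\tau|n\le(\mu/2)\|y^+\|_1$. Both $\|z^+\|_p$ and $\|z^-\|_p$ lie between $\|y^+\|_p-|\tau|m^{1/p}$ and $\|y^+\|_p+|\tau|n^{1/p}$. Since $\mu^2m=o(n)$, their ratio is at most $(1+o(1))(1+\mu/2)$ for $p=1$ and $1+o(1)$ for $p=2$. So both matrices are $\mu$-complex.

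Suppose that a distribution as in the theorem exists. By averaging, some fixed $(S,w)$ is a $(\frac52,\frac18)$-sketch for each of $X_1$ and $X_2$ with probability at least $1/4$. Put $A=\operatorname{diag}(w)S$, and let $\bar A_j$ be the average entry of row $j$. Then $G(z)\ge\|(Az)^+\|_1$. Applying the contraction bound to $tz$ with $t\to\infty$ gives
\begin{equation}\label{eq:relu}
\|(Az)^+\|_1\ge\tfrac78\|z^+\|_1
\end{equation}
throughout the column span.

\medskip\noindent\emph{Mass at each scale.}
Fix $s\in\{1,g^{28},g^{56}\}$. Call an entry $A_{ji}$ \emph{low} if $A_{ji}\le g^{58}s\bar A_j$, \emph{high} if $A_{ji}>g^{86}s\bar A_j$, and \emph{of scale $s$} otherwise. The three scales are disjoint. Each row has at most $n/(g^{86}s)$ high entries. So $s$ random columns of $A$ contain a high entry with probability at most $1/g$. Call an $s$-tuple of columns \emph{deficient} if it has no high entry and its entries of scale $s$ sum to less than $0.85s$.

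We claim that a random $s$-tuple is deficient with probability at most $4/g$. If not, then with probability $1-o(1)$ at least $d/g$ of the columns $x(s,\mu/2)$ of $X_1$ have a deficient $I^+$. Let $z$ be the sum of exactly $d/g$ of them. Then $\|z^+\|_1=(1-o(1))sd/g$, and the multiple of $\mathbf 1$ in $z$ contributes $-g^{59}s\bar A_j/2$ to $(Az)_j$.

The low entries of row $j$, summed over all $d/3$ tuples $I^+$ of this size, have expectation at most $ds\bar A_j$. By Proposition \ref{pro:chernoff}, their sum exceeds $g^{59}s\bar A_j/2$ with probability at most $2e^{-g/12}$. Thus with probability $1-o(1)$ the low entries are cancelled in every row, and $\|(Az)^+\|_1\le0.85sd/g$. This violates \eqref{eq:relu}, which holds with probability at least $1/4$. The claim follows.

Hence the entries of scale $s$ in a random $s$-tuple sum to at least $0.85s$ with probability at least $1-5/g$.

\medskip\noindent\emph{The sketched cost of $x$.}
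Let $I^+$ and $I^-$ now belong to $x$. Let $\Sigma_j$ be the sum of the entries $A_{ji}>g^{58}\bar A_j$ with $i\in I^+$. For each of the three values of $s$, cut $I^+$ into $s$-tuples and apply Markov's inequality to the fraction of tuples with too little mass. This gives $\sum_j\Sigma_j\ge(2.55-o(1))s_*$ with probability $1-o(1)$.

Independently of $I^+$, each row satisfies $\sum_{i\in I^-}A_{ji}\le gs_*\bar A_j$ with probability at least $1-1/g$. By Markov's inequality, such rows carry a $1-o(1)$ fraction of $\sum_j\Sigma_j$ with probability $1-o(1)$. If such a row has $\Sigma_j>0$, then
\[
(Ax)_j\ge\Sigma_j-2g^{57}\bar A_j\ge(1-2/g)\Sigma_j .
\]
Therefore $\|(Ax)^+\|_1\ge(2.55-o(1))s_*$ with probability $1-o(1)$.

\medskip\noindent\emph{The optimum of $X_2$.}
By symmetry and strict convexity, the columns $x(1,0)$ have optimal coefficient $0$. So $z^*=\beta x$, and $\beta>0$ because $\sum_ix_i<0$. Put $L=\beta gs_*/n$. In the optimality condition $\sum_ix_i\ell'(\beta x_i)=0$, the positive terms sum to at most $s_*$. Hence $(n-2s_*)(gs_*/n)\,\ell'(-L)\le s_*$, which gives $e^{-L}=O(1/g)$ and $L\to\infty$. Since $n/g=\beta s_*/L$,
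\[
F(z^*)\le\beta s_*+n\,\ell(-L)\le\beta s_*+O(n/g)=(1+o(1))\beta s_* .
\]
With probability $1-o(1)$ we thus have $G(z^*)\ge\beta\|(Ax)^+\|_1\ge(2.55-o(1))F(z^*)$. This contradicts the dilation bound $5/2$, which holds with probability at least $1/4$.
\end{proof}

\end{document}
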